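\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frko}{\mathfrak o}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkl}{\mathfrak l}
\newcommand{\frke}{\mathfrak e}
\newcommand{\frkO}{\mathfrak O}
\newcommand{\frkP}{\mathfrak P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bfw}{\mathbf w}
\newcommand{\vep}{\varepsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\lam}{\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The refined Siegel series]{The refined Siegel series of quadratic and Hermitian forms and the Gross-Keating invariant}
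\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of arbitrary characteristic, and $B$ a half-integral quadratic, Hermitian or quaternionic form. We split the Siegel series of $B$ according to the elementary divisors of the summation variable, and evaluate every piece in terms of the Gross-Keating data of $B$. This extends the formula of Ikeda and Katsurada to all characteristics, and gives its Hermitian version for every ramified quadratic extension. We also prove a converse: two quadratic forms of the same degree have the same extended GK datum if and only if their multiples by a prime element have the same Siegel series. The prime element cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\frko$, prime element $\vpi$ and residue field of order $q$. The Siegel series of a half-integral symmetric matrix $B$ of degree $n$ over $\frko$ is
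\[
\sum_{R\in \mathrm{Sym}_n(F)/\mathrm{Sym}_n(\frko)}\psi(\mathrm{tr}(BR))\,[R\frko^n+\frko^n:\frko^n]^{-s},
\]
where $\psi$ is an additive character of order zero. It is the local factor of a Fourier coefficient of the Siegel Eisenstein series. Katsurada \cite{Kat} computed it for $F=\QQ_p$. For $F$ of characteristic $0$, Ikeda and Katsurada \cite{IK2} expressed it by a universal Laurent polynomial $\widetilde{\mathcal F}(G;Y,X)$ attached to the extended GK datum $G=\EGK(B)$ of \cite{IK1}. This datum is made explicit for unramified dyadic fields in \cite{CIKLY}. Cho and Yamauchi \cite{CY} and Cho and Kang \cite{CK} described the Siegel series by counting lattices. In the non-dyadic case there are also formulas for general local densities \cite{SH} and for Siegel series with level \cite{Wat}. Local densities of alternating and of unramified Hermitian forms are computed in \cite{HS} and \cite{Hi1}, and those of quaternion Hermitian forms are studied in \cite{Hi2}.

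The theorem of \cite{IK2} suggests three questions. The first is whether it holds in positive characteristic and for Hermitian forms. The Hermitian problem is proposed in \cite{IK2} and discussed in \cite{IK3}, and its difficulty lies in wild ramification. The second is whether $\EGK(B)$ controls the sum for other weights than $[R\frko^n+\frko^n:\frko^n]^{-s}$, when the functional equation used in \cite{IK2} is not available. The third is whether the whole of $\EGK(B)$ is needed. This paper deals with all three.

We now state the results. We allow any characteristic, and we treat together six kinds of forms: quadratic, alternating, unramified Hermitian, ramified Hermitian, and Hermitian or skew-Hermitian over the quaternion division algebra. For a partition $\lam$, let $G_\lam(B)$ be the sum of the character values over those $R$ whose denominators have elementary divisors of type $\lam$ (cf. Definition \ref{def.G}). We call the family $(G_\lam(B))_\lam$ the \emph{refined Siegel series}. The usual Siegel series is
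\[
b(B,X)=\sum_\lam G_\lam(B)X^{|\lam|},
\]
with $X=q^{-s}$ in the quadratic case. We attach to $B$ a canonical sequence of spaces $W_1,W_2,\ldots$ with forms over a finite field, and we write $\bfw(B)=(w_k,\vep_k)_{k\ge1}$ for their dimensions and signs (cf. Definition \ref{def.w}). For a non-degenerate quadratic form, $\bfw(B)$ and $\EGK(B)$ determine each other (cf. Proposition \ref{prop.EGK}). In Section 4 we define a finite product $\mathcal G_\lam(n,\bfw)$, a series $\Phi(\bfw;T)$, and an elementary factor $\Gamma_n(X)$. Put $t=q^{-2}$ in the unramified Hermitian and quaternionic cases, and $t=q^{-1}$ otherwise.

\begin{theorem}\label{th.1}
Let $B$ be a half-integral form of degree $n$, of any of the six kinds. Then
\[
G_\lam(B)=\mathcal G_\lam(n,\bfw(B))
\]
for every partition $\lam$. Conversely, $n$ and the refined Siegel series determine $\bfw(B)$.
\end{theorem}

Thus $\EGK(B)$ controls the sum for every weight that depends only on $\lam$. This covers, for instance, the Siegel series of level $\vpi$ with trivial character, in which the number of parts of $\lam$ is prescribed. For the usual weight the formula simplifies.

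\begin{theorem}\label{th.2}
In all six cases we have $b(B,X)=\Gamma_n(X)\,\Phi(\bfw(B);t^{-n}X)$. For a quadratic form this reads
\[
b(B,X)=\frac{(q^nX^2;t)_\infty}{(tX;t)_\infty(-X;t)_\infty}
\sum_\lam (q^nX)^{|\lam|}\,t^{\sum_i(i-1)\lam_i}\prod_{k\ge1}\frac{\vep_k^{\{m_k\}}\,t^{m_ky_k}}{(t^2;t^2)_{[m_k/2]}}.
\]
Here $m_k$ is the multiplicity of $k$ in $\lam$, $\{m_k\}\in\{0,1\}$ is its residue modulo $2$, and $y_k=w_1+\cdots+w_{k-1}+\lceil w_k/2\rceil$.
\end{theorem}

Let $P(G;q,X)$ be the polynomial whose normalization is $\widetilde{\mathcal F}(G;q^{1/2},X)$, and $\gamma(G;q,X)$ the usual elementary factor. Both are recalled in Section 6.

\begin{theorem}\label{th.3}
Let $F$ be of any characteristic, and let $B$ be a non-degenerate half-integral form of degree $n$.
\begin{itemize}
\item[(1)] If $B$ is quadratic and $G=\EGK(B)$, then $b(B,X)=\gamma(G;q,X)P(G;q,X)$.
\item[(2)] If $B$ is Hermitian with respect to a separable ramified quadratic extension, then
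\[
b(B,X)=\prod_{i=0}^{[(n-1)/2]}(1-q^{2i}X^2)\cdot P(G^\flat;q,q^{-1}X),
\]
where $G^\flat$ is the $\EGK$ datum of length $n+1$ attached to $\bfw(B)$ in Definition \ref{def.flat}.
\end{itemize}
\end{theorem}

In characteristic $0$, part (1) is the main theorem of \cite{IK2}. Part (2) says that the same Laurent polynomials govern the ramified Hermitian case, whether tame or wild. Our last result is a converse for the usual Siegel series.

\begin{theorem}\label{th.4}
Let $B$ and $B'$ be non-degenerate half-integral quadratic forms of degree $n$. If $b(B,X)=b(B',X)$ and the number of zeros in $\GK(B)$ is even, then $\EGK(B)=\EGK(B')$. Consequently, with no parity assumption,
\[
\EGK(B)=\EGK(B')\iff b(\vpi B,X)=b(\vpi B',X).
\]
\end{theorem}

For each odd number of zeros, the first assertion has counterexamples over every $F$ (cf. Section 8). We do not classify these coincidences.

Let us explain the method. We iterate Watson's transformation \cite{Wa} to get a chain of lattices $N_0\supset N_1\supset\cdots$, and we put $W_k=N_{k-1}/N_k$. This chain takes the place of the reduced forms of \cite{IK1}. As in \cite{SH}, the problem is turned into one on Gauss sums. A single dyadic Gauss sum is complicated, but we need only the average over all $R$ with given elementary divisors. This average is concentrated on the lattices $N_k$ (cf. Lemma \ref{lem.descent}), and what remains is a computation over a finite field whose result is the same in every characteristic. The resulting products resemble those in \cite{HS} and \cite{Hi1}. Theorem \ref{th.2} follows by adding to $B$ a zero form whose degree tends to infinity. The theorem of \cite{IK2} is used only for Theorem \ref{th.3}, and only over $\QQ_p$ with $p$ odd. Theorems \ref{th.1}--\ref{th.3} are proved in Section 6, and Theorem \ref{th.4} in Section 7.

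\medskip
{\bf Notation.} The maximal ideal of $\frko$ is $\frkp$, the residue field is $\frkk$, and $\psi$ is a character of $F$ that is trivial on $\frko$ but not on $\frkp^{-1}$. We put $(z;u)_m=\prod_{i=0}^{m-1}(1-zu^i)$ and $(t)_m=(t;t)_m$. We write $[x]$ for the integral part of $x$, and we agree that $0^0=1$. For a partition $\lam=(\lam_1\ge\lam_2\ge\cdots)$, we write $|\lam|$ for the sum of its parts, $m_k$ for the number of parts equal to $k$, and $\ell_k$ for the number of parts $\ge k$. The hyperbolic plane $xy$ is denoted by $\mathbb H$. Limits of formal power series are taken coefficientwise.

\section{Siegel series}

Let $D$ be $F$, a separable quadratic extension of $F$, or the quaternion division algebra over $F$, with its standard involution $a\mapsto\bar a$. Let $\frkO$ be the maximal order of $D$, $\frkP=\Pi\frkO$ its maximal ideal, and $v$ the valuation with $v(\Pi)=1$. Put $\frkl=\frkO/\frkP$, so that $t=(\#\frkl)^{-1}$. We fix a sign $\iota$ and a subspace $\Delta\subset D$ as in one of the rows below. The last two columns assign a \emph{type} to each integer $k$.
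\[
\begin{array}{|c|c|c|c|c|c|}
\hline
 & D & \iota & \Delta & k\text{ odd} & k\text{ even}\\ \hline
\text{(S)} & F & + & F & \text{orthogonal} & \text{orthogonal}\\
\text{(A)} & F & - & 0 & \text{symplectic} & \text{symplectic}\\
\text{(U)} & \text{unramified} & + & F & \text{unitary} & \text{unitary}\\
\text{(R)} & \text{ramified} & + & F & \text{symplectic} & \text{orthogonal}\\
(\mathrm Q^+) & \text{quaternion} & + & F & \text{symplectic} & \text{unitary}\\
(\mathrm Q^-) & \text{quaternion} & - & \{a\mid a+\bar a=0\} & \text{orthogonal} & \text{unitary}\\ \hline
\end{array}
\]
We put $\rho_k=1$, $0$ or $-1$ according as $k$ is of orthogonal, unitary or symplectic type.

For a matrix $g$ over $D$ put $g^*={}^t\bar g$. Define
\[
H_m=\{R\in M_m(D)\mid R^*=\iota R,\ R_{ii}\in\Delta\},\qquad H_m(k)=H_m\cap M_m(\frkP^{-k}),
\]
and $H_m(k)^\times=H_m\cap\GL_m(\frkO)\Pi^{-k}$. For $a\in D$ we have $a+\iota\bar a\in\Delta$ and $a\Delta\bar a\subset\Delta$. Hence $gH_mg^*\subset H_n$ for $g\in M_{nm}(D)$.

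A \emph{form} of degree $n$ is an $F$-linear map $H_n\to F$, written $R\mapsto\langle B,R\rangle$. It is \emph{half-integral} if $\langle B,H_n(0)\rangle\subset\frko$. For $g\in M_{nm}(D)$ we define the form $B[g]$ by $\langle B[g],R\rangle=\langle B,gRg^*\rangle$. In case (S), a half-integral form is the same thing as an $\frko$-valued quadratic form $x\mapsto\langle B,x\,{}^tx\rangle$ on $\frko^n$. If $2\neq0$ in $F$, it is a half-integral matrix, with $\langle B,R\rangle=\mathrm{tr}(BR)$. In cases (U) and (R), the same pairing identifies half-integral forms with Hermitian matrices having diagonal entries in $\frko$ and all entries in the inverse different.

From now on $B$ is a half-integral form of degree $n$, and $L=\frkO^n$ is the right $\frkO$-module of column vectors.

\begin{definition}\label{def.G}
For $R\in H_n$, let $\lam(R)$ be the partition $\lam$ such that $(RL+L)/L\cong\bigoplus_i\frkO/\frkP^{\lam_i}$. We put
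\[
G_\lam(B)=\sum_{R\in H_n/H_n(0),\ \lam(R)=\lam}\psi(\langle B,R\rangle),\qquad b(B,X)=\sum_\lam G_\lam(B)X^{|\lam|}.
\]
\end{definition}

The first sum is finite. Let $S_m(k)$ be the space of symmetric, Hermitian or alternating matrices of degree $m$ over $\frkl$, according as $k$ is of orthogonal, unitary or symplectic type. It has $t^{-m(m+\rho_k)/2}$ elements.

\begin{lemma}\label{lem.graded}
There is a generator $\pi_k$ of $\frkP^{-k}$ with the following properties. The map $a\mapsto\pi_k\bar a\pi_k^{-1}$ induces an automorphism $a\mapsto a^\dagger$ of $\frkl$, which is non-trivial exactly in the unitary type. The map $Z\pi_k\mapsto Z\bmod\frkP$ identifies $H_m(k)/H_m(k-1)$ with $S_m(k)$. For an integral matrix $g$, the map $R\mapsto gRg^*$ becomes $Z\mapsto gZ\,{}^tg^\dagger$.
\end{lemma}

\begin{proof}
In cases (S), (A) and (U) take $\pi_k=\vpi^{-k}$. In the quaternion cases write $D=E\oplus E\Pi$, where $E/F$ is unramified, $\Pi^2=\vpi$, $\bar\Pi=-\Pi$ and $\Pi a=\bar a\Pi$ for $a\in E$. In case $(\mathrm Q^-)$ we then have $\Delta=F\delta\oplus E\Pi$ for a unit $\delta\in E$ of trace zero. In cases (R) and $(\mathrm Q^+)$ put $\delta=1$. In these three cases take $\pi_{2i}=\delta\vpi^{-i}$ and $\pi_{2i-1}=\Pi\vpi^{-i}$.

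The assertions on $\dagger$ and on $gRg^*$ follow at once. The condition $R^*=\iota R$ gives $Z_{ji}\equiv\iota\bar\pi_k\pi_k^{-1}Z_{ij}^\dagger$ modulo $\frkP$. The constant $\iota\bar\pi_k\pi_k^{-1}$ is congruent to $-1$ in the symplectic type and to $1$ otherwise; in case (R) we use $\Pi+\bar\Pi\in\frkp=\frkP^2$. Finally, the image of $\Delta\pi_k^{-1}\cap\frkO$ in $\frkl$ is $\frkl$, $\frkk$ or $0$ in the orthogonal, unitary or symplectic type, respectively.
\end{proof}

\section{The Gross-Keating invariant and the residual spaces}

For $x,y\in D^n$ put $(x,y)=\langle B,xy^*+\iota yx^*\rangle$. Then $(y,x)=\iota(x,y)$ and $(xa,y)=(x,y\bar a)$. If $g$ has columns $g_1,\ldots,g_m$, then
\begin{equation}\label{eq.expand}
\langle B[g],R\rangle=\sum_i\langle B,g_iR_{ii}g_i^*\rangle+\sum_{i<j}(g_iR_{ij},g_j).
\end{equation}
We define elements of $\ZZ\cup\{\infty\}$ by
\begin{align*}
\nu(x)&=\sup\{k\mid\langle B,x(\Delta\cap\frkP^{-k})x^*\rangle\subset\frko\},\\
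\nu(x,y)&=\sup\{k\mid(x\frkP^{-k},y)\subset\frko\}.
\end{align*}
In case (S) these are the orders of the values of the quadratic form and of its polar form. In general $\nu(x,y)$ is symmetric and ultrametric in each variable, and
\begin{gather*}
\nu(xa)=\nu(x)+2v(a),\qquad\nu(xa,y)=\nu(x,y)+v(a),\\
\nu(x+y)\ge\min\{\nu(x),\nu(y),\nu(x,y)\}.
\end{gather*}

\begin{definition}
Put $N_0=L$ and, for $k\ge0$,
\[
N_{k+1}=\{x\in N_k\mid\nu(x)>k,\ \ \nu(x,y)>k\text{ for all }y\in N_k\}.
\]
Put $W_k=N_{k-1}/N_k$ for $k\ge1$, and $W_k=0$ for $k\le0$.
\end{definition}

Each $N_k$ is an $\frkO$-lattice on which $\nu(x)\ge k$ and $\nu(x,y)\ge k$. Hence $N_k\Pi\subset N_{k+1}$, and $W_k$ is a vector space over $\frkl$. In case (S), the step from $N_k$ to $N_{k+1}$ is Watson's transformation of $\vpi^{-k}B$.

\begin{lemma}\label{lem.shift}
Let $x\in L$ and $k\ge0$. Then $x\in N_k$ if and only if $x\Pi\in N_{k+2}$.
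\end{lemma}

\begin{proof}
We have $x\Pi\in N_1$, $\nu(x\Pi)\ge2$, and $\nu(x\Pi,y)\ge2$ for $y\in N_1$. This is the case $k=0$. Assume the assertion for $k$. If $x\in N_{k+1}$, then $x\Pi\in N_{k+2}$ and $\nu(x\Pi)\ge k+3$. Moreover $\nu(x,y)\ge k+2$ for $y\in N_{k+2}$, so $x\Pi\in N_{k+3}$. Conversely, let $x\Pi\in N_{k+3}$. Then $x\in N_k$ and $\nu(x)\ge k+1$. For $y\in N_k$ we have $y\Pi\in N_{k+2}$, so $\nu(x,y)=\nu(x\Pi,y\Pi)-2\ge k+1$. Hence $x\in N_{k+1}$.
\end{proof}

Fix a non-trivial character $\psi_0$ of $\frkk$, and put $\psi_1=\psi_0\circ\mathrm{tr}_{\frkl/\frkk}$. For $x,y\in N_{k-1}$ we define $\beta(x,y)\in\frkl$ by
\[
\psi((xz\pi_k,y))=\psi_1(z\beta(x,y))\qquad(z\in\frkO).
\]
For $z\in\Delta\pi_k^{-1}\cap\frkO$, we write $\psi(\langle B,xz\pi_kx^*\rangle)$ as $\psi_1(zQ(x))$ with $Q(x)\in\frkl$ in the orthogonal type, and as $\psi_0(zQ(x))$ with $Q(x)\in\frkk$ in the unitary type. In the symplectic type we put $Q=0$. Then
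\[
Q(x)=0\iff\nu(x)\ge k,\qquad\beta(x,y)=0\iff\nu(x,y)\ge k,
\]
and $Q$ and $\beta$ descend to $W_k$. By Lemma \ref{lem.graded} and the identity $(xa,x)=\langle B,x(a+\iota\bar a)x^*\rangle$, they have the following nature.
\begin{itemize}
\item In the orthogonal type, $Q$ is a quadratic form with polar form $\beta$.
\item In the unitary type, $\beta$ is Hermitian and $Q(x)=\beta(x,x)$.
\item In the symplectic type, $\beta$ is alternating.
\end{itemize}
By the definition of $N_k$, the space $W_k$ is \emph{regular}: if $Q(x)=0$ and $\beta(x,W_k)=0$, then $x=0$. So $\beta$ is non-degenerate, except that it has a one-dimensional radical when the type is orthogonal, $q$ is even and $\dim W_k$ is odd.

\begin{definition}\label{def.w}
Put $w_k=\dim_\frkl W_k$. If $k$ is of orthogonal type and $w_k$ is even, put $\vep_k=1$ or $-1$ according as $W_k$ is split or not; the zero space is split. In all other cases put $\vep_k=0$. We call $\bfw(B)=(w_k,\vep_k)_{k\ge1}$ the \emph{residual datum} of $B$.
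\end{definition}

Let $W_k'$ be the image of $N_{k-1}\cap L\Pi$ in $W_k$. By Lemma \ref{lem.shift}, multiplication by $\Pi$ is a semilinear bijection $W_{k-2}\to W_k'$. It preserves the vanishing of $Q$ and of $\beta$ in both directions. Hence $W_k'$ is regular, of dimension $w_{k-2}$ and sign $\vep_{k-2}$. In particular
\begin{equation}\label{eq.mono}
w_k\ge w_{k-2},\qquad\text{and}\qquad\vep_k=\vep_{k-2}\ \text{ if }\ w_k=w_{k-2}.
\end{equation}
Let $\overline N_k$ be the image of $N_k$ in $L/L\Pi$. Then $\overline N_{k-1}/\overline N_k\cong W_k/W_k'$, so
\begin{equation}\label{eq.dim}
\dim\overline N_k=n-w_k-w_{k-1}.
\end{equation}
We also have
\begin{equation}\label{eq.half}
\nu(x,y)\ge(i+j)/2\qquad(x\in N_i,\ y\in N_j).
\end{equation}
Indeed, if $i\le j$ and $h=[(j-i)/2]$, then $x\Pi^h$ lies in $N_{j-1}$ or $N_j$, so that $\nu(x\Pi^h,y)\ge j$.

We call $B$ \emph{non-degenerate} if no $x\neq0$ satisfies $\nu(x)=\infty$ and $\nu(x,y)=\infty$ for all $y$. This is the usual notion if $2\ne0$ in $F$. Assume that $B$ is non-degenerate. Then $\bigcap_kN_k=0$ by \eqref{eq.half}, so $\overline N_k=0$ for large $k$ by compactness. Let $a_1\le\cdots\le a_n$ be the sequence in which $k-1$ occurs $w_k-w_{k-2}$ times. By \eqref{eq.dim}, $L$ has a basis $e_1,\ldots,e_n$ with $e_i\in N_{a_i}$. We call such a basis \emph{adapted}.

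\begin{proposition}\label{prop.GK}
Consider the non-decreasing sequences $(a_i')\in\ZZ_{\ge0}^n$ for which $L$ has a basis $(e_i')$ with $\nu(e_i')\ge a_i'$ and $\nu(e_i',e_j')\ge(a_i'+a_j')/2$ for all $i,j$. The lexicographically greatest of them is $(a_i)$. Moreover, for an adapted basis,
\[
N_k=\bigoplus_ie_i\,\frkP^{\max(0,\lceil(k-a_i)/2\rceil)}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq.half}, $(a_i)$ is such a sequence. Given $(a_i')$ and $(e_i')$, define $N_k'$ by the displayed formula with $a_i'$ and $e_i'$. For $x\in N'_{k+1}$ and $y\in N_k'$ we have $\nu(x)>k$ and $\nu(x,y)>k$. Hence $N_k'=N_k$ implies $N_{k+1}'\subset N_{k+1}$. The length of $N_k'/N_{k+1}'$ is $\#\{i\mid a_i'\le k,\ a_i'\equiv k\bmod2\}$, and that of $N_k/N_{k+1}$ is the corresponding number for $(a_i)$.

Suppose that every integer $<j$ has the same multiplicity in both sequences. Then $N_k'=N_k$ for $k\le j$, by induction on $k$. The inclusion $N_{j+1}'\subset N_{j+1}$ now shows that $j$ occurs in $(a_i')$ at least as often as in $(a_i)$. Both assertions follow.
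\end{proof}

In case (S), Proposition \ref{prop.GK} says that $(a_i)$ is the Gross-Keating invariant, and that an adapted basis gives an optimal form in the sense of \cite{IK1}. We write $\GK(B)=(a_1,\ldots,a_n)$ in all cases.

Now consider case (S). Let $a_1^*<\cdots<a_r^*$ be the distinct values of the $a_i$, with multiplicities $n_1,\ldots,n_r$, and put $n_s^*=n_1+\cdots+n_s$. In characteristic $0$, the extended GK datum of \cite{IK1} is
\[
\EGK(B)=(n_1,\ldots,n_r;a_1^*,\ldots,a_r^*;\zeta_1,\ldots,\zeta_r),
\]
where $\zeta_s$ is the following invariant of the upper left block of degree $n_s^*$ of an optimal form. For even $n_s^*$, it is $1$, $-1$ or $0$ according as the discriminant algebra is split, unramified or ramified. For odd $n_s^*$, it is $1$ or $-1$ according as the block is split over $F$ or not. It is independent of the optimal form by \cite[Theorem 0.4]{IK1}.

\begin{proposition}\label{prop.EGK}
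In case (S) and characteristic $0$, put $c=a_s^*$. Then
\begin{equation}\label{eq.zeta}
\zeta_s=\begin{cases}\vep_c\,\vep_{c+1}&\text{if $n_s^*$ is even,}\\ \vep_c+\vep_{c+1}&\text{if $n_s^*$ is odd.}\end{cases}
\end{equation}
The data $\EGK(B)$ and $\bfw(B)$ determine each other.
\end{proposition}

\begin{proof}
Let $L'$ be spanned by the first $n_s^*$ vectors of an adapted basis. The other basis vectors lie in $N_{c+1}$, so $N_{k-1}\cap L'$ maps onto $W_k$ for $k\le c+1$. By regularity and induction, $L'$ has the same spaces $W_k$ as $L$ for $k\le c+1$. We may therefore assume that $L'=L$. Then $w_c+w_{c+1}=n$ and $W_{c+2}\cong W_c$.

Put $M=N_c$, with the form $\vpi^{-c}B$. Its first two residual spaces are $W_{c+1}$ and $W_c$. If the first is isotropic, Hensel's lemma gives $M=\mathbb H\perp M'$. Passing to $M'$ removes a hyperbolic plane from the first space and leaves the second unchanged. Passing from $M$ to $N_1(M)$, with the form divided by $\vpi$, interchanges the two spaces. After finitely many such steps we reach a lattice $M''$ for which both spaces are anisotropic. Their dimensions are $1-\vep_c$ and $1-\vep_{c+1}$ in some order, and $N_2(M'')=\vpi M''$. The values of the form have order $0$ on $M''\setminus N_1(M'')$ and order $1$ on $N_1(M'')\setminus\vpi M''$.

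Hence the anisotropic kernel of $B$ has dimension $2-\vep_c-\vep_{c+1}$. If this dimension is $2$, the kernel takes values whose orders have both parities exactly when $\vep_c=\vep_{c+1}=0$; this is the ramified case. An anisotropic quaternary form has trivial discriminant. This proves \eqref{eq.zeta}.

Conversely, $\GK(B)$ determines the $w_k$. If $w_k$ is odd, then $\vep_k=0$. If $w_k=w_{k-2}$, then $\vep_k=\vep_{k-2}$. Otherwise $k=a_s^*+1$ for some $s$, and \eqref{eq.zeta} gives $\vep_k$ in terms of $\zeta_s$ and $\vep_{k-1}$.
\end{proof}

In positive characteristic we define $\EGK(B)$ by \eqref{eq.zeta}. The proof above applies in every characteristic, so $\zeta_s$ has the same meaning in terms of anisotropic kernels, and $\EGK(B)$ is again equivalent to $\bfw(B)$.

\section{Series attached to a residual datum}

In this section and the next, $B$ may be degenerate.

\begin{definition}\label{def.c}
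Let $\bfw=(w_k,\vep_k)$ be given. For $m\ge0$ we put
\[
c_m(k)=\begin{cases}
\dfrac{\vep_k^{\{m\}}\,t^{m\lceil w_k/2\rceil}}{(t^2;t^2)_{[m/2]}}&\text{in the orthogonal and symplectic types,}\\[4mm]
\dfrac{(-q)^{-mw_k}}{(-q^{-1};-q^{-1})_m}&\text{in the unitary type.}
\end{cases}
\]
For $k\le0$ we use the invariants of the zero space. For a partition $\lam$ we put
\[
E(\lam)=\sum_{k\ge1}\Bigl(\frac{\ell_k(\ell_k-\rho_k)}2+\ell_kw_{k-1}\Bigr),\qquad u_k=n-w_{k-1}-w_{k-2}-\ell_k,
\]
and
\[
K_k=\sum_{r+r'+2s=m_k}(-1)^j\,t^{\,ju_k+\frac{j(j+1)}2+\frac{s(s+\rho_k)}2+sw_{k-2}}\ \frac{c_r(k)\,c_{r'}(k-2)}{(t)_s},
\]
where $r,r',s\ge0$ and $j=r'+s$. Note that $K_k=1$ if $m_k=0$. Finally we define
\begin{align*}
\mathcal G_\lam(n,\bfw)&=t^{E(\lam)-n|\lam|}\prod_{k\ge1}K_k,\\
\Phi(\bfw;T)&=\sum_\lam T^{|\lam|}\,t^{E(\lam)}\prod_{k\ge1}c_{m_k}(k),\\
\Gamma_n(X)&=\frac{(t^{1-n-(\rho_1+\rho_2)/2}X^2;t)_\infty}{(tX;t)_\infty\,(-t^{(1-\rho_1)/2}X;t)_\infty}.
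\end{align*}
\end{definition}

These quantities come from Gauss sums over $\frkl$. Fix $k\ge1$. For $x\in N_{k-1}^m$ and $Z\pi_k\in H_m(k)$, put
\[
\chi(x;Z)=\psi(\langle B[x],Z\pi_k\rangle).
\]
By \eqref{eq.expand} this is a function on $W_k^m\times S_m(k)$. It is the product of the factors $\psi_1(Z_{ij}\beta(x_i,x_j))$ for $i<j$ and the factors $\psi_1(Z_{ii}Q(x_i))$, where $\psi_0$ replaces $\psi_1$ in the latter in the unitary type. We have $\chi(xg;Z)=\chi(x;gZ\,{}^tg^\dagger)$. Put $\chi^\times(x;Z)=\chi(x;Z)$ if $Z$ is invertible, and $\chi^\times(x;Z)=0$ otherwise. For a subspace $V\subset W_k$, let $\sigma_m(V)$ be the mean of $\chi^\times$ over $V^m\times S_m(k)$.

\begin{lemma}\label{lem.gauss}
We have $\sigma_m(W_k)=(t)_m\,c_m(k)$ and $\sigma_m(W_k')=(t)_m\,c_m(k-2)$.
\end{lemma}

\begin{proof}
Let $V$ be regular, of dimension $w$ and sign $\vep$. For invertible $Z$, let $\gamma(Z)$ be the mean of $\chi(x;Z)$ over $x\in V^m$. It depends only on the congruence class of $Z$ and is multiplicative in orthogonal sums. We use the standard orders of the finite classical groups.

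In the unitary type, $Z$ is congruent to $1_m$ and $\gamma(Z)=(-q)^{-mw}$. The proportion of invertible matrices is $(t)_m/(-q^{-1};-q^{-1})_m$. In the symplectic type, $m$ must be even and $\gamma(Z)=t^{mw/2}$. The proportion is then $(t)_m/(t^2;t^2)_{m/2}$.

In the orthogonal type, $Z$ is congruent to an orthogonal sum of blocks of degree one and blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $w$ is even, these contribute $\vep t^{w/2}$ and $t^w$, so $\gamma(Z)=(\vep t^{w/2})^m$. The proportion of invertible symmetric matrices is $(t)_m/(t^2;t^2)_{[m/2]}$ in every characteristic \cite{MW}.

It remains to treat the orthogonal type with $w$ odd. We claim that $\sum_Z\gamma(Z)$ vanishes for odd $m$, and that for $m=2h$
\begin{equation}\label{eq.odd}
\sum_Z\gamma(Z)=t^{(w-1)h}\,\#\GL_m(\frkl)/\#\Sp_m(\frkl).
\end{equation}
If $q$ is even, $Q$ maps the radical of $\beta$ additively onto $\frkl$, so a block of degree one contributes $0$. A block of degree two contributes $t^{w-1}$. Thus only alternating $Z$ contribute, and the claim follows. If $q$ is odd, let $\omega$ be the quadratic character of $\frkl^\times$. For odd $m$, $\gamma(Z)$ is a constant multiple of $\omega(\det Z)$, which changes sign when $Z$ is multiplied by a non-square. For $m=2h$ we have $\gamma(Z)=\omega((-1)^h\det Z)t^{wh}$, and the claim follows from
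\[
\frac1{\#\mathrm O_m^+(\frkl)}-\frac1{\#\mathrm O_m^-(\frkl)}=\frac{t^{-h}}{\#\Sp_m(\frkl)}.
\]
Dividing \eqref{eq.odd} by $\#S_m(k)$ gives $(t)_m\,t^{(w+1)h}/(t^2;t^2)_h$, as required.
\end{proof}

When $q$ is even, $W_k'$ need not have an orthogonal complement in $W_k$. The next lemma shows that its position does not matter.

\begin{lemma}\label{lem.mixed}
Let $J(m,j)$ be the mean of $\chi^\times$ over $(W_k')^j\times W_k^{m-j}\times S_m(k)$. Then
\[
\frac{J(m,j)}{(t)_j(t)_{m-j}}=\sum_{s=0}^{\min(j,m-j)}t^{\frac{s(s+\rho_k)}2+sw_{k-2}}\ \frac{c_{m-j-s}(k)\,c_{j-s}(k-2)}{(t)_s}.
\]
\end{lemma}

\begin{proof}
We sort the matrices $Z$ by the radical of their lower right block of degree $m-j$. Let this radical have dimension $s$, and put $r=m-j-s$. There are $t^{-rs}(t)_{m-j}/((t)_r(t)_s)$ such subspaces. The proportion of $Z$ whose block vanishes on a given one is $\#S_r(k)/\#S_{r+s}(k)=t^{rs+s(s+\rho_k)/2}$. After a linear change of the last $m-j$ vectors, we have to find the mean of $\chi^\times(x;Z)$ for
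\[
x=(x',x'',x''')\in(W_k')^j\times W_k^r\times W_k^s,\qquad
Z=\begin{pmatrix}Z_1&C_1&C_2\\ *&A&0\\ *&0&0\end{pmatrix},
\]
where terms with singular $A$ are counted as $0$.

The substitution $x''\mapsto x''+x'C_1A^{-1}$ preserves the range of $x$, removes $C_1$, and translates $Z_1$. So the pair $(x'',A)$ splits off and contributes $\sigma_r(W_k)$. The remaining matrix can be invertible only if $C_2$ has rank $s$, which happens with proportion $(t)_j/(t)_{j-s}$. After a linear change of $x'$, we may then assume that $C_2={}^t(1_s\ \ 0)$. The matrix is now invertible exactly when the lower right block of $Z_1$ of degree $j-s$ is invertible.

Averaging over $x'''$ imposes the conditions $\beta(x_i',W_k)=0$ for $i\le s$. Averaging over the first $s$ diagonal entries of $Z_1$ imposes $Q(x_i')=0$ for $i\le s$. By regularity, these conditions together say that $x_1'=\cdots=x_s'=0$, which happens with proportion $t^{sw_{k-2}}$. The other variables contribute $\sigma_{j-s}(W_k')$. We multiply these factors and apply Lemma \ref{lem.gauss}.
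\end{proof}

\section{Integral formulas for the Siegel series}

We give $L^m$ and $H_m(k)$ the Haar measures of total mass $1$. For $x\in L^m$ put
\[
g_k(x)=\int_{H_m(k)^\times}\psi(\langle B[x],R\rangle)\,dR.
\]
This function is invariant under $x\mapsto xg$ for $g\in\GL_m(\frkO)$. We call $f\in L^\ell$ \emph{primitive} if its columns are linearly independent modulo $L\Pi$.

\begin{proposition}\label{prop.int}
Let $\lam$ be a partition with $\ell$ parts. For $f\in L^\ell$, let $f^{(k)}\in L^{m_k}$ consist of the columns $f_i$ with $\lam_i=k$. Then
\[
G_\lam(B)=t^{-n|\lam|}\prod_k\frac{t^{\ell_k(\ell_k-\rho_k)/2}}{(t)_{m_k}}\int_{f\text{ primitive}}\ \prod_kg_k(f^{(k)})\,df.
\]
\end{proposition}

\begin{proof}
Both sides vanish if $\ell>n$, so let $\ell\le n$. A primitive $f$ gives a submodule $A(f)=(L+\sum_if_i\frkP^{-\lam_i})/L$ of $D^n/L$ of type $\lam$. The classes of the $f_i$ modulo $L\frkP^{\lam_i}$ parametrize the embeddings of $\bigoplus_i\frkP^{-\lam_i}/\frkO$ in $D^n/L$. The endomorphism ring of this module has $\prod_kt^{-\ell_k^2}$ elements, and its semisimple quotient is $\prod_kM_{m_k}(\frkl)$. Hence each submodule of type $\lam$ arises from a set of $f$ of volume
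\begin{equation}\label{eq.vol}
t^{n|\lam|}\prod_kt^{-\ell_k^2}(t)_{m_k}.
\end{equation}

Let $\Lambda$ be the group of all $R_0\in H_\ell$ whose $(i,j)$ entry lies in $\frkP^{-\min(\lam_i,\lam_j)}$ for all $i,j$. Let $\Lambda^\times$ be the subset on which, for each $k$, the diagonal block belonging to the parts equal to $k$ lies in $H_{m_k}(k)^\times$. We claim that $R_0\mapsto fR_0f^*$ is a bijection from $\Lambda^\times/H_\ell(0)$ onto the set of classes $R$ with $(RL+L)/L=A(f)$. We may assume that $f={}^t(1_\ell\ \ 0)$. Since $R^*=\iota R$, the inclusion $(RL+L)/L\subset A(f)$ means that $R\equiv R_0\perp0$ with $R_0\in\Lambda$. By Nakayama's lemma, equality holds if and only if $\mathrm{diag}(\Pi^{\lam_i})R_0$ is invertible modulo $\frkP$. This matrix is block triangular modulo $\frkP$, which proves the claim.

By Lemma \ref{lem.graded}, $[\Lambda:H_\ell(0)]=\prod_kt^{-\ell_k(\ell_k+\rho_k)/2}$. Together with \eqref{eq.vol}, this gives the asserted formula with the integrand $\int_{\Lambda^\times}\psi(\langle B[f],R_0\rangle)\,dR_0$, where $\Lambda$ has mass $1$.

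Let $R_1$ be the diagonal block of $R_0\in\Lambda^\times$ belonging to the largest part. Then
\begin{equation}\label{eq.schur}
R_0=\begin{pmatrix}R_1&C\\ \iota C^*&R_2\end{pmatrix}
=u\begin{pmatrix}R_1&0\\0&R_2-gR_1g^*\end{pmatrix}u^*,\qquad u=\begin{pmatrix}1&0\\g&1\end{pmatrix},
\end{equation}
where $g=\iota C^*R_1^{-1}$ is integral. The $(i,j)$ entry of $gR_1g^*$ has valuation at least $\lam_1-\lam_i-\lam_j>-\min(\lam_i,\lam_j)$. Hence the substitutions $R_2\mapsto R_2-gR_1g^*$ and $f\mapsto fu$ preserve the domains and the measures, and we may put $C=0$ in the integrand. Repeating this, we may take $R_0$ to be block diagonal.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem.descent}
Let $k\ge1$, and let $\varphi$ be a function on $L^m$ that depends only on the class modulo $(L\Pi)^m$. Then
\[
\int_{L^m}\varphi(x)g_k(x)\,dx=\int_{N_{k-1}^m}\varphi(x)g_k(x)\,dx.
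\]
\end{lemma}

\begin{proof}
Let $0\le j\le k-2$. We show that the integrals over $N_j^m$ and $N_{j+1}^m$ agree. Put
\[
M=N_j\frkP^{k-j-1}\subset L\Pi,\qquad N^\sharp=\{x\in N_j\mid\nu(x,y)>j\text{ for all }y\in N_j\}.
\]
On $M$, both functions $\nu$ are at least $j+2(k-j-1)\ge k$. So for $x\in N_j^m$, $y\in M^m$ and $R\in H_m(k)^\times$ we have $\varphi(x+y)=\varphi(x)$ and
\[
\langle B[x+y],R\rangle\equiv\langle B[x],R\rangle+\sum_i((xR)_i,y_i)\pmod\frko.
\]
The columns of $xR$ generate $\sum_ix_i\frkP^{-k}$. Hence the last sum gives the trivial character of $M^m$ if and only if $(x_i\frkP^{-k},M)\subset\frko$ for all $i$, that is, if and only if $x\in(N^\sharp)^m$. Averaging over $y$, we may replace $N_j^m$ by $(N^\sharp)^m$.

Suppose now that some $x_i$ lies in $N^\sharp\setminus N_{j+1}$. Then $\nu(x_i)=j$, so there is $\delta\in\Delta\cap\frkP^{-j-1}$ with $\psi(\langle B,x_i\delta x_i^*\rangle)\ne1$. Since $j+1<k$, adding $\delta$ to $R_{ii}$ preserves $H_m(k)^\times$. Hence $g_k(x)=0$.
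\end{proof}

We also need the effect of adding a zero row and column. For symmetric matrices this is classical (cf. \cite{Ki}). We give a proof valid in all cases.

\begin{proposition}\label{prop.zero}
Let $B\perp0$ be the form of degree $n+1$ obtained by applying $B$ to the upper left block. Then
\[
b(B\perp0,X)=\frac{(1-X)(1+t^{-(1+\rho_1)/2}X)}{1-t^{-n-1-(\rho_1+\rho_2)/2}X^2}\ b(B,t^{-1}X).
\]
\end{proposition}

\begin{proof}
Write $d(R)=|\lam(R)|$, and put $M(R,c,\delta)=\left(\begin{smallmatrix}R&c\\ \iota c^*&\delta\end{smallmatrix}\right)$. Then
\[
b(B\perp0,X)=\sum_{R\in H_n/H_n(0)}\psi(\langle B,R\rangle)I(R),\qquad I(R)=\int_{D^n\times\Delta}X^{d(M(R,c,\delta))}\,dc\,d\delta,
\]
where the set of integral points has mass $1$. We first show that $I(R)=(t^{-1}X)^{d(R)}I(0)$.

By the proof of Proposition \ref{prop.int}, we may assume that $R=R_1\perp0$, where $R_1$ has an integral inverse. Write $c={}^t(c_1,c_2)$ accordingly, and write $M=M(R,c,\delta)$ as $\left(\begin{smallmatrix}R_1&C\\ \iota C^*&R'\end{smallmatrix}\right)$. Put
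\[
g=\begin{pmatrix}R_1^{-1}&0\\-(R_1^{-1}C)^*&1\end{pmatrix},\quad\text{so that}\quad gM=\begin{pmatrix}1&R_1^{-1}C\\0&R'-\iota C^*R_1^{-1}C\end{pmatrix}.
\]
The columns of $g$ and $gM$ generate $g(M\frkO^{n+1}+\frkO^{n+1})$. Hence this lattice equals $M'\frkO^{n+1}+\frkO^{n+1}$, where
\[
M'=M(0,c',\delta'),\qquad c'={}^t(R_1^{-1}c_1,c_2),\qquad\delta'=\delta-\iota c_1^*R_1^{-1}c_1\in\Delta.
\]
As $g$ multiplies volumes by $t^{d(R)}$, we get $d(M)=d(R)+d(M')$. Also $dc\,d\delta=t^{-d(R)}dc'\,d\delta'$. This proves the formula for $I(R)$.

Let $a,e\ge0$ be the least integers with $c\in L\frkP^{-a}$ and $\delta\in\frkP^{-e}$. Moving $c$ to a coordinate axis, we find that $d(M(0,c,\delta))=a+\max(a,e-a)=\max(2a,e)$. By Lemma \ref{lem.graded}, the set on which this is at most $k$ has volume $V_k=t^{-n[k/2]}\prod_{i=1}^kt^{-(1+\rho_i)/2}$. Hence $I(0)=(1-X)\sum_{k\ge0}V_kX^k$, which is the stated factor.
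\end{proof}

\section{Proofs of Theorems \ref{th.1}, \ref{th.2} and \ref{th.3}}

\begin{proof}[Proof of Theorem \ref{th.1}]
We start from Proposition \ref{prop.int}. Primitivity depends only on $f$ modulo $L\Pi$. By Lemma \ref{lem.descent}, we may therefore restrict each block $f^{(k)}$ to $N_{k-1}^{m_k}$.

Fix $k$ and put $m=m_k$. Fix the blocks $f^{(i)}$ with $i>k$, and assume that together they are primitive. Their $\ell_{k+1}$ columns span a submodule $U$ of $N_k$. Put $N=(N_{k-1}\cap L\Pi)+U$. The image of $N$ in $W_k$ is $W_k'$, and by \eqref{eq.dim}
\[
\dim N_{k-1}/N=n-w_{k-1}-w_{k-2}-\ell_{k+1}=u_k+m.
\]
Adjoining $x\in N_{k-1}^m$ to these blocks gives a primitive matrix exactly when the induced map $\bar x:\frkl^m\to N_{k-1}/N$ is injective. Let $I_k$ be the integral of $g_k$ over these $x$.

By M\"obius inversion in the lattice of subspaces, the indicator function of injectivity is
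\[
\sum_{V\subset\ker\bar x}(-1)^jt^{-j(j-1)/2},\qquad j=\dim V.
\]
There are $t^{-j(m-j)}(t)_m/((t)_j(t)_{m-j})$ subspaces $V$ of dimension $j$. Since $g_k$ is $\GL_m(\frkO)$-invariant, each of them gives the same integral, namely that of $g_k$ over $N^j\times N_{k-1}^{m-j}$. This set has volume $t^{m(w_1+\cdots+w_{k-1})+j(u_k+m)}$, and the mean of $g_k$ on it is $J(m,j)$. We have
\[
j(u_k+m)-j(m-j)-\frac{j(j-1)}2=ju_k+\frac{j(j+1)}2.
\]
Hence Lemma \ref{lem.mixed} gives
\[
I_k=t^{m_k(w_1+\cdots+w_{k-1})}\,(t)_{m_k}\,K_k.
\]
This does not depend on the blocks that were fixed. So the integral in Proposition \ref{prop.int} is $\prod_kI_k$. (If no primitive choice of the blocks with $i>k$ exists, then $\prod_{i>k}I_i=0$ by descending induction, and the conclusion still holds.) Since $\sum_km_k(w_1+\cdots+w_{k-1})=\sum_k\ell_kw_{k-1}$, the formula follows.

For the converse, suppose that $(w_i,\vep_i)$ is known for $i<k$. The term $r=m_k$ of $K_k$ is $c_{m_k}(k)$, and the other terms have $r<m_k$. Hence $G_{(k)}(B)$ determines $c_1(k)$, and then $G_{(k,k)}(B)$ determines $c_2(k)$. By Definition \ref{def.c}, these two numbers determine $(w_k,\vep_k)$.
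\end{proof}

\begin{proof}[Proof of Theorem \ref{th.2}]
Let $B_h$ be obtained from $B$ by adding $h$ zero rows and columns. Its chain consists of the lattices $N_k\oplus\frkO^h$, so $\bfw(B_h)=\bfw(B)$. As $h\to\infty$, the terms of $K_k$ with $j>0$ tend to $0$. By Theorem \ref{th.1},
\[
\lim_{h\to\infty}b(B_h,t^{n+h}T)=\Phi(\bfw(B);T).
\]
On the other hand, Proposition \ref{prop.zero} gives
\[
b(B_h,t^{n+h}T)=b(B,t^nT)\prod_{i=n}^{n+h-1}\frac{(1-t^{i+1}T)(1+t^{i+(1-\rho_1)/2}T)}{1-t^{i+1-(\rho_1+\rho_2)/2}T^2}.
\]
The product tends to $\Gamma_n(t^nT)^{-1}$, which proves the first assertion. In case (S) we have $\sum_k\ell_k(\ell_k-1)/2=\sum_i(i-1)\lam_i$, and therefore
\begin{equation}\label{eq.PhiS}
\Phi(\bfw;T)=\sum_\lam T^{|\lam|}\,t^{\sum_i(i-1)\lam_i}\prod_k\frac{\vep_k^{\{m_k\}}\,t^{m_ky_k}}{(t^2;t^2)_{[m_k/2]}}.
\end{equation}
This gives the second assertion.
\end{proof}

We now recall the result of Ikeda and Katsurada. Let $G$ be an EGK datum of length $n$, with underlying sequence $(a_1,\ldots,a_n)$ and last sign $\zeta_r$. Put $\frke=\sum a_i$ if $n$ is odd, and $\frke=2[\frac12\sum a_i]$ if $n$ is even. Let $\widetilde{\mathcal F}(G;Y,X)$ be the Laurent polynomial in $Y$ and $X^{1/2}$ constructed in \cite[Section 4]{IK2}; it depends only on $G$. Define $P$ and $\gamma$ by
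\begin{gather*}
X^{-\frke/2}P(G;q,q^{-(n+1)/2}X)=\widetilde{\mathcal F}(G;q^{1/2},X),\\
\gamma(G;q,X)=(1-X)\prod_{i=1}^{[n/2]}(1-q^{2i}X^2)\times\begin{cases}(1-\zeta_rq^{n/2}X)^{-1}&\text{if $n$ is even,}\\1&\text{if $n$ is odd.}\end{cases}
\end{gather*}
Then \cite[Theorem 1.1]{IK2}, together with \cite[Theorem 0.1]{IK1} for the value of $\frke$, states that $b(B,X)=\gamma(G;q,X)P(G;q,X)$ for a non-degenerate quadratic form $B$ with $\EGK(B)=G$ in characteristic $0$.

We call a sequence $\bfw$ in $\ZZ_{\ge0}\times\{0,\pm1\}$ \emph{admissible of length $n$} if it satisfies \eqref{eq.mono} with $(w_k,\vep_k)=(0,1)$ for $k\le0$, if $\vep_k=0$ exactly when $w_k$ is odd, and if $w_k+w_{k-1}=n$ for large $k$. Such a sequence is the residual datum of a quadratic form over $\ZZ_p$ for every odd prime $p$. Indeed, take $U_1\perp pU_2\perp p^2U_3\perp\cdots$ with $U_k$ unimodular of degree $w_k-w_{k-2}$. Then $W_k$ is the reduction of $U_k\perp U_{k-2}\perp\cdots$, and the determinants can be chosen to give the signs. The extended GK datum of this form depends only on $\bfw$ by Proposition \ref{prop.EGK}, and we denote it by $G(\bfw)$.

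\begin{definition}\label{def.flat}
Let $B$ be non-degenerate of degree $n$ in case (R). Let $\bfw^\flat$ be obtained from $\bfw(B)$ by adding $1$ to $w_k$ for every odd $k\ge1$. For these $k$, $w_k$ is even and $\vep_k=0$, so $\bfw^\flat$ is admissible of length $n+1$. We put $G^\flat=G(\bfw^\flat)$. Its underlying sequence is $(0,a_1,\ldots,a_n)$, where $\GK(B)=(a_1,\ldots,a_n)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{th.3}]
We indicate the case by a superscript. For an admissible $\bfw$ of length $n$, we claim that
\begin{equation}\label{eq.transfer}
\Gamma_n^{\rm S}(X)\,\Phi^{\rm S}(\bfw;q^nX)=\gamma(G(\bfw);q,X)\,P(G(\bfw);q,X)
\end{equation}
for every $q>1$. On both sides, the coefficient of each power of $X$ is a rational function of $q^{1/2}$ with no pole for $q>1$. By Theorem \ref{th.2} and the result just recalled, the two sides agree whenever $q$ is an odd prime. This proves \eqref{eq.transfer}, and (1) follows from Theorem \ref{th.2}.

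For (2), compare the terms of $\Phi^{\rm S}(\bfw^\flat;T)$ and $\Phi^{\rm R}(\bfw(B);T)$ belonging to $\lam$. In passing from the second to the first, $E(\lam)$ increases by $\sum_{k\text{ odd}}(\ell_{k+1}-\ell_k)=-\sum_{k\text{ odd}}m_k$, while $c_{m_k}(k)$ is multiplied by $t^{m_k}$ for each odd $k$. So the two series are equal. Moreover $\Gamma^{\rm S}_{n+1}(tX)=(1-tX)\Gamma_n^{\rm R}(X)$. By Theorem \ref{th.2} and \eqref{eq.transfer},
\[
(1-tX)\,b(B,X)=\gamma(G^\flat;q,tX)\,P(G^\flat;q,tX).
\]
If $n+1$ is even, the last sign of $G^\flat$ is $0$ by \eqref{eq.zeta}. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{th.4}}

Throughout this section we are in case (S), so $t=q^{-1}\le1/2$. The residual datum of $\vpi B$ is that of $B$ shifted by one step, with $w_1=0$. Hence the second assertion of Theorem \ref{th.4} follows from the first and Theorem \ref{th.2}.

We prove the first assertion. Its hypotheses say that $w_1$ is even and, by Theorem \ref{th.2}, that $\Phi(\bfw;T)=\Phi(\bfw';T)$, where a prime refers to $B'$. Suppose that $\bfw\ne\bfw'$, and let $\kappa$ be the first index at which they differ. Put $\theta_k=\vep_kt^{y_k}$. We shall often use
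\[
y_{k+1}-y_k=[w_k/2]+\lceil w_{k+1}/2\rceil.
\]

\medskip\noindent
{\bf Step 1:} In \eqref{eq.PhiS}, let $\phi(T)$ be the subsum over the partitions all of whose parts are $<\kappa$. Let $Z_\ell(T)$ be the subsum over those with exactly $\ell$ parts, all $\ge\kappa$. Then $\phi=\phi'$ and
\[
\Phi(\bfw;T)=\sum_{\ell\ge0}Z_\ell(T)\,\phi(t^\ell T),\qquad Z_0=1,\qquad Z_1=\sum_{k\ge\kappa}\theta_kT^k.
\]
As $T^{\ell\kappa}$ divides $Z_\ell$, we get $\theta_k=\theta_k'$ for $k<2\kappa$. For $k=\kappa$ this forces $\theta_\kappa=\theta_\kappa'=0$, by the choice of $\kappa$. So $w_\kappa$ and $w_\kappa'$ are odd, and $\kappa\ge2$. In particular $w_1'=w_1$ is even. By symmetry we may assume that $w_\kappa'=w_\kappa+2g$ with $g\ge1$.

In both sequences, subtract $w_1$ from the dimensions and multiply the signs by $\vep_1$ at all odd indices $k\ge1$. This replaces $T$ by $T/\theta_1$ in \eqref{eq.PhiS} and preserves admissibility. We may therefore assume that $w_1=0$ and $\theta_1=1$.

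Since $\vep_\kappa=\vep_\kappa'=0$, the series $Z_\ell$ and $Z_\ell'$ with $\ell\ge3$ are divisible by $T^{3\kappa+1}$. Hence
\begin{equation}\label{eq.cong}
Z_1'-Z_1\equiv(Z_2-Z_2')\,h(T)\pmod{T^{3\kappa+1}},
\end{equation}
where $h(T)=\phi(t^2T)/\phi(tT)=1+(t^2-t)T+h_2T^2+h_3T^3+\cdots$. Modulo $T^{2\kappa+4}$ we have
\[
Z_2\equiv\frac{t^{\kappa+2y_\kappa}}{1-t^2}T^{2\kappa}+\frac{t^{\kappa+1+2y_{\kappa+1}}}{1-t^2}T^{2\kappa+2}+t^{\kappa+1}\theta_{\kappa+1}\theta_{\kappa+2}T^{2\kappa+3},
\]
and likewise for $Z_2'$. Put $e=\kappa+2y_\kappa$, $\alpha_j=t^{-e}\theta_{2\kappa+j}$ and $\alpha_j'=t^{-e}\theta'_{2\kappa+j}$. Each $\alpha_j$ and $\alpha_j'$ is $0$ or, up to sign, an integral power of $t$.

\medskip\noindent
{\bf Step 2:} The coefficient of $T^{2\kappa}$ in \eqref{eq.cong} gives
\begin{equation}\label{eq.A}
\alpha_0'-\alpha_0=1+t^2+\cdots+t^{2g-2}.
\end{equation}
By the definition of $y_k$,
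\begin{align}
y_{2\kappa}-e&=\sum_{i=1}^{\kappa-1}(w_{\kappa+i}-w_{\kappa-i})+\lceil w_{2\kappa}/2\rceil-\kappa-1,\label{eq.y}\\
y'_{2\kappa}-e&=2g+\sum_{i=1}^{\kappa-1}(w'_{\kappa+i}-w_{\kappa-i})+\lceil w'_{2\kappa}/2\rceil-\kappa-1.\label{eq.yp}
\end{align}
All the summands are non-negative, and those in \eqref{eq.yp} with $i$ even are at least $2g$. If $\kappa$ is even, then $w'_{2\kappa}\ge2g+1$. If $\kappa$ is odd, the summand with $i=\kappa-1$ is $w'_{2\kappa-1}\ge2g+1$. In both cases
\begin{equation}\label{eq.bound}
y'_{2\kappa}-e\ge(g-1)(\kappa+1)+1.
\end{equation}

Since $\kappa+1<2\kappa$, we have $\theta_{\kappa+1}=\theta'_{\kappa+1}$. Suppose that this number is non-zero. Then $w_{\kappa+1}=w'_{\kappa+1}+4g$, so the summands in \eqref{eq.y} with $i$ odd are at least $4$. Also $w_{2\kappa}\ge1$ for even $\kappa$, and $w_{2\kappa}\ge4$ for odd $\kappa$. It follows that $y_{2\kappa}-e\ge2$. Then $|\alpha_0'-\alpha_0|\le t+t^2<1$, contrary to \eqref{eq.A}.

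Hence $w_{\kappa+1}$ and $w'_{\kappa+1}$ are odd. This improves \eqref{eq.bound} by $1$: for even $\kappa$ the summand with $i=\kappa-1$ is now positive, and for odd $\kappa$ so is $w'_{2\kappa}$. Moreover $y'_{k+1}-y'_k\ge2$ for $k\ge\kappa$, because $w_\kappa'\ge3$ and $w'_{\kappa+1}\ge1$. Therefore
\begin{equation}\label{eq.small}
|\alpha_j'|\le t^{2j+2}\quad(j\ge0),\qquad\text{and}\qquad|\alpha_0'|\le t^5\quad\text{if }g\ge2.
\end{equation}
Now \eqref{eq.A} gives $3/4\le-\alpha_0<2$, so $\alpha_0=-1$. If $g\ge2$, then \eqref{eq.A} would give $\alpha_0'\ge t^2$. Thus $g=1$, $y_{2\kappa}=e$, and $w_{2\kappa}$ is even.

\medskip\noindent
{\bf Step 3:} The coefficient of $T^{2\kappa+1}$ in \eqref{eq.cong} gives $\alpha_1=t-t^2+\alpha_1'$, which exceeds $t^3$ by \eqref{eq.small}. So $w_{2\kappa+1}$ is even and $\alpha_1=t^{(w_{2\kappa}+w_{2\kappa+1})/2}$. Both dimensions are positive, since $w_\kappa$ and $w_{\kappa+1}$ are odd. It follows that
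\[
w_{2\kappa}=w_{2\kappa+1}=2,\qquad w_\kappa=w_{\kappa+1}=1,\qquad|t-2t^2|\le t^4.
\]
The last inequality is false for $q\ge3$, so the proof is complete in that case.

\medskip\noindent
{\bf Step 4:} Let $q=2$. We have $y_{\kappa+1}=y_\kappa+1$ and $y'_{\kappa+1}\ge y_{\kappa+1}+2$. Hence
\[
Z_2-Z_2'\equiv t^eT^{2\kappa}(1+\mu T^2)\pmod{T^{2\kappa+4}},\qquad\frac5{32}\le\mu<\frac16.
\]
Since $w_2\le1$, we have $\theta_2\in\{0,1\}$. The coefficient of $T^2$ in $\phi$ is $\theta_2+2/3$ (also for $\kappa=2$, where $\theta_2=0$), which gives $h_2=-3\theta_2/16$. So the coefficient of $T^{2\kappa+2}$ in \eqref{eq.cong} gives
\[
\alpha_2-\alpha_2'=\frac3{16}\theta_2-\mu.
\]
Here $|\alpha_2'|\le1/64$. Also $|\alpha_2|\le1/16$, because $y_{2\kappa+2}=e+3+\lceil w_{2\kappa+2}/2\rceil$. Hence $\theta_2=1$, and so $\kappa\ge3$. We then have $1/48<\alpha_2-\alpha_2'\le1/32$, so $0<\alpha_2<1/16$. This forces $w_{2\kappa+2}\ge4$ and $y_{2\kappa+3}\ge e+8$. Together with \eqref{eq.small}, we obtain
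\[
|\alpha_3'-\alpha_3|\le1/128.
\]

On the other hand, $w_1=w_2=0$ and $w_3\le1$, so $\theta_3\in\{0,1\}$. We have $\phi=1+T+\frac53T^2+(\theta_3+\frac23)T^3+\cdots$, which gives $h_3=\frac18-\frac7{64}\theta_3$. Since $2\kappa+3\le3\kappa$, the congruence \eqref{eq.cong} gives
\[
\alpha_3'-\alpha_3=\frac18-\frac7{64}\theta_3-\frac\mu4.
\]
This exceeds $1/12$ if $\theta_3=0$, and it is at most $-3/128$ if $\theta_3=1$. This contradiction shows that $\bfw=\bfw'$, and proves Theorem \ref{th.4}. \hfill$\Box$

\section{Examples}

(1) Let $F=\QQ_2$, $D=\QQ_2(\sqrt{-1})$ and $\Pi=1+\sqrt{-1}$, and let $B$ be the Hermitian matrix $1_2$. Then $\nu(x)=2\,\ord_2(x^*x)+1$ and $\nu(x,y)=v(x^*y)+2$. Hence $N_1=L$, and $N_2=N_3$ is spanned by ${}^t(1,1)$ and ${}^t(\Pi,0)$. In this basis the form on $W_4$ is $a^2+ab+b^2$. So
\[
(w_1,w_2,w_3,w_4)=(0,1,0,2),\qquad\vep_4=-1,\qquad\GK(B)=(1,3).
\]
We get $G^\flat=(1,1,1;0,1,3;1,0,-1)$, for which $\widetilde{\mathcal F}(G^\flat;Y,X)=X^{-2}-X^2$. By Theorem \ref{th.3},
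\[
b(B,X)=(1-X^2)(1-16X^4).
\]

\medskip\noindent
(2) Let $F$ be arbitrary and $a\ge1$. Consider the quaternary quadratic forms
\[
B=1\perp\vpi\perp\vpi^a\mathbb H,\qquad B'=1\perp\mathbb H\perp\vpi^{2a+1}.
\]
Their chains give $\GK(B)=(0,1,a,a)$ and $\GK(B')=(0,0,0,2a+1)$, and the last sign is $0$ for both. The Laurent polynomials attached to $(0,1)$ and to $(0,0,0)$ are equal to $1$. Apply the two-step recursion of \cite[Proposition 4.3 (2)]{IK2} to $B$, and the one-step recursion of \cite[Definition 4.4]{IK2} to $B'$. In both cases we get
\[
\widetilde{\mathcal F}=\frac{X^{-a-1}-X^{a+1}}{X^{-1}-X}.
\]
Hence
\[
b(B,X)=b(B',X)=(1-X)(1-q^2X^2)(1-q^4X^2)\sum_{i=0}^aq^{5i}X^{2i}.
\]
Thus the Siegel series does not in general determine even the Gross-Keating invariant. The refined series separates the two forms, since Theorem \ref{th.1} gives $G_{(2)}(B)=-q^4$ and $G_{(2)}(B')=q^5-q^4$.

Adding $\mathbb H$ to a form increases $w_k$ by $2$ for odd $k\ge1$ and keeps the signs. By \eqref{eq.PhiS}, it replaces $\Phi(\bfw;T)$ by $\Phi(\bfw;tT)$. So $B\perp\mathbb H^j$ and $B'\perp\mathbb H^j$ have the same Siegel series for every $j\ge0$, and $\GK(B\perp\mathbb H^j)$ has $2j+1$ zeros. Hence the first assertion of Theorem \ref{th.4} fails for each odd number of zeros.

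\begin{thebibliography}{99}

\bibitem{CIKLY} S.~Cho, T.~Ikeda, H.~Katsurada, C.-H.~Lee and T.~Yamauchi, \emph{An explicit formula for the extended Gross-Keating datum of a quadratic form}, arXiv:1709.02772.

\bibitem{CK} S.~Cho and T.~Kang, \emph{On the Siegel series in terms of lattice counting}, arXiv:2403.12476.

\bibitem{CY} S.~Cho and T.~Yamauchi, \emph{A reformulation of the Siegel series and intersection numbers}, Math. Ann. \textbf{377} (2020), 1757--1826.

\bibitem{Hi1} Y.~Hironaka, \emph{Local zeta functions on hermitian forms and its application to local densities}, J. Number Theory \textbf{71} (1998), 40--64.

\bibitem{Hi2} Y.~Hironaka, \emph{Local densities of $p$-adic quaternion hermitian forms}, arXiv:2305.15654.

\bibitem{HS} Y.~Hironaka and F.~Sato, \emph{Local densities of alternating forms}, J. Number Theory \textbf{33} (1989), 32--52.

\bibitem{IK1} T.~Ikeda and H.~Katsurada, \emph{On the Gross-Keating invariant of a quadratic form over a non-archimedean local field}, Amer. J. Math. \textbf{140} (2018), 1521--1565.

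\bibitem{IK2} T.~Ikeda and H.~Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, J. Reine Angew. Math. \textbf{783} (2022), 1--47. Numbering as in arXiv:1602.06617.

\bibitem{IK3} T.~Ikeda and H.~Katsurada, \emph{On the Gross-Keating invariants of a hermitian form over a non-archimedean local field}, RIMS K\^oky\^uroku \textbf{2100}, 141 ff.

\bibitem{Kat} H.~Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. \textbf{121} (1999), 415--452.

\bibitem{Ki} Y.~Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.

\bibitem{MW} J.~MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

\bibitem{SH} F.~Sato and Y.~Hironaka, \emph{Local densities of representations of quadratic forms over $p$-adic fields (the non-dyadic case)}, J. Number Theory \textbf{83} (2000), 106--136.

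\bibitem{Wat} M.~Watanabe, \emph{On the calculation of the ramified Siegel series}, arXiv:2302.04429.

\bibitem{Wa} G.~L.~Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. (3) \textbf{12} (1962), 577--587.

\end{thebibliography}
\end{document}
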